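\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Simply Connected Manifolds That Are Not Leaves]
{Simply Connected Open Subsets of $R^{3}$ That Are Not Leaves of Codimension One Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$, we construct continuum many simply connected open subsets of $R^{n}$ that are not homeomorphic to a leaf of any $C^{0}$ codimension one foliation of a compact manifold. The cases $n=3$ and $n=4$ answer a question of Souza and Schweitzer. The proof combines a labelling of ends by wedges of Cantor sets with ordinals, a stability theorem for neighborhoods of ends, and a variant of Novikov's vanishing cycle argument. As an application, every connected manifold of dimension at least $3$ becomes a nonleaf, with unchanged fundamental group, when a suitable compact subset of a tame arc is removed.
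\end{abstract}

\maketitle

\section{Introduction}

Souza and Schweitzer end the introduction of \cite{SS} with the following problem.

\begin{question}\label{Q}
Is there a simply connected manifold of dimension $3$ or $4$ that is not homeomorphic to a leaf of a codimension one foliation of a compact manifold?
\end{question}

Foliations here are only assumed to be of class $C^{0}$, and a connected manifold that is not homeomorphic to such a leaf is called a \emph{nonleaf}. The question is part of the realization problem posed by Sondow \cite{So} in 1975. Every open surface is a leaf \cite{CC}. The first nonleaves, due to Ghys \cite{Gh} and, for $C^{2}$ foliations, to Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT}, have infinitely generated fundamental groups. Simply connected nonleaves were found by Attie and Hurder \cite{AH} in dimensions at least $6$, and by Souza and Schweitzer \cite{SS} in dimensions at least $5$.

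The closest earlier work is that of Meni\~no Cot\'on and Schweitzer \cite{MS1,MS2}. They give exotic smoothings of simply connected $4$-manifolds that are not \emph{diffeomorphic} to leaves. Their criterion \cite[Section 3]{MS2} concerns $C^{1,0}$ foliations and manifolds with infinitely many nonperiodic ends. It assumes that every leaf of the given type has a product neighborhood, a property that they establish for proper leaves. (Theorem 2 of the arXiv version is presented as a corollary of this criterion but does not display the assumption. We do not use it.)

The main difficulty in Question \ref{Q} is therefore to keep the leaf from accumulating on itself. Ghys's method does this with a compact piece of the manifold that cannot be repeated infinitely often. In dimension $4$ a summand $CP^{2}$ can serve. An open subset of $R^{n}$ has no such piece, since each of its compact subsets has copies in every ball.

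Our examples come from an idea of Garity and Repov\v{s} \cite{GR}. They wedge a given Cantor set with one whose points have prescribed local genus. The fundamental group of the complement does not change, but its ends acquire labels, and the ends with a given label can be counted. We follow this scheme with a different label, because we need the ends to have simply connected neighborhoods.

Let $W_{m}$ be the wedge of a Cantor set and the ordinal space $\omega^{m}+1$ at the last point of the latter. A point of a space has \emph{label $m$} if it looks locally like the wedge point of $W_{m}$ (see Section \ref{WedgeSection}). Let $B$ be the closed unit ball of $R^{n}$. A \emph{linear set} is a nonempty compact totally disconnected subset of the open diameter $(-1,1)\times\{0\}$ of $B$.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq 3$ and let $E\subset B$ be a linear set. Suppose that, for infinitely many $m$, the set of points of $E$ with label $m$ is finite and nonempty. Then no leaf of a $C^{0}$ codimension one foliation of a compact $(n+1)$-manifold has a closed subset homeomorphic to $B\setminus E$.
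\end{theorem}

For each infinite set $S$ of positive integers, Section \ref{WedgeSection} provides a linear set $E_{S}$ in which each label in $S$ occurs once and no other label occurs.

\begin{corollary}[Simply connected nonleaves]\label{maincor}
For every $n\geq3$, there are continuum many pairwise nonhomeomorphic $(n-2)$-connected open subsets of $R^{n}$ that are nonleaves.
\end{corollary}

\begin{proof}
The manifolds $S^{n}\setminus E_{S}$ embed as open subsets of $R^{n}$ and are nonleaves by Theorem \ref{main}. Each is an increasing union of spheres with finitely many round holes, so it is $(n-2)$-connected. Its space of ends is $E_{S}$, which determines $S$.
\end{proof}

These manifolds have only one nonperiodic end (Remark \ref{periodic}), so they lie outside both forms of the criterion in \cite{MS2}. Theorem \ref{main} makes no assumption about the rest of the leaf. In Section \ref{AppSection} we use this to prove:

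\begin{theorem}\label{app}
Let $N$ be a connected $n$-manifold without boundary, $n\geq3$, and identify $B$ with a ball in a chart of $N$. Then every $N\setminus E_{S}$ is a nonleaf with the same fundamental group as $N$. These manifolds represent continuum many homeomorphism types.
\end{theorem}

\section{Terminology}\label{DefSection}

Throughout, $n\geq 3$. Until Section \ref{ResultSection}, $M$ is a closed $(n+1)$-manifold with a transversely oriented $C^{0}$ codimension one foliation. Subsets of leaves carry the leaf topology.

There is an oriented one-dimensional foliation transverse to the given one (\cite{Si}, \cite[Chapter IV]{HH}). We call its leaves \emph{vertical lines} and its orientation \emph{upward}. Thus $M$ is covered by charts $R^{n}\times R$ in which each $R^{n}\times\{t\}$ lies in a leaf and each $\{z\}\times R$ is vertical and points upward. Fix finitely many compact \emph{boxes} $D^{n}\times[0,1]$ in such charts whose interiors cover $M$. A \emph{plaque} is a slice $D^{n}\times\{t\}$ of one of these boxes. The slices of a chart are disjoint and open in their leaves, so:

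\begin{itemize}
\item[(P)] A compact subset of a leaf meets only finitely many plaques.
\end{itemize}

Let $A$ be a connected manifold, possibly with boundary, and $J$ an interval. A \emph{slide} is a continuous map $\Phi\colon A\times J\to M$ such that each \emph{stage} $\Phi_{t}=\Phi(\cdot,t)$ is a continuous map into a leaf, and each \emph{track} $\Phi(x,\cdot)$ runs strictly monotonically along a vertical line. If $A$ lies in a leaf and $\Phi_{0}$ is the inclusion, we speak of a slide \emph{of} $A$.

Locally, in a chart, a slide has the form $(x,t)\mapsto(f(x),g(t))$ with $g$ strictly monotone. In particular, any two stages differ locally by a homeomorphism between open subsets of leaves. We use four standard facts.

\begin{itemize}
\item[(S1)] Two slides that agree on one stage and on one track are equal.
\item[(S2)] If $A$ is compact and simply connected, every map of $A$ into a leaf is the stage $\Phi_{0}$ of a slide over some $[-\delta,\delta]$, and one track may be prescribed near $0$. Also, given a compact vertical arc, a small disc about an endpoint in its leaf can be slid along the whole arc.
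\item[(S3)] If $A$ and $J$ are compact, a compact subset of a leaf meets $\Phi_{t}(A)$ for only finitely many $t$.
\item[(S4)] Let $A$ be simply connected and lie in a leaf. Assign to each $x\in A$ a compact vertical arc containing $x$, so that locally these arcs join two fixed plaques of a box. Then the arcs are the tracks of a slide of $A$.
\end{itemize}

Here (S1) follows from the local form and connectedness, and (S3) from the local form and (P). Statement (S2) is Reeb's local stability, together with holonomy along a vertical arc. In (S4) the arcs form a flat interval bundle over $A$, which is trivial.

\begin{definition}
A \emph{cap} is a closed subset $H$ of a leaf, together with a homeomorphism $H\cong B\setminus E$ for some linear set $E$. Its \emph{boundary} $\partial H$ corresponds to $\partial B$. A \emph{subcap} of $H$ is a set $B'\setminus E$, where $B'\subset\Int B$ is a round ball centered on the diameter, with $B'\cap E\neq\emptyset$ and $\partial B'\cap E=\emptyset$.
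\end{definition}

Given a compact $K\subset H$, there are finitely many disjoint subcaps that miss $K$ and contain all the ends of $H$. Removing their interiors leaves a ball with finitely many holes, called a \emph{core}. Cores are compact and simply connected, so caps are simply connected.

By invariance of domain, $H\setminus\partial H$ is open in the leaf. Hence \emph{a connected subset of a leaf that misses $\partial H$ is either contained in $H$ or disjoint from it}. We use this repeatedly. The space of ends of $H$ is $E$, and it is an open and closed subset of the space of ends of the leaf. Disjoint caps have disjoint sets of ends.

The \emph{limit set} $\lim H$ consists of the limits in $M$ of sequences in $H$ that leave every compact subset of $H$. It is closed, and the closure of $H$ in $M$ is $H\cup\lim H$. By (P), all but finitely many of the plaques that meet $H$ lie in $H$. So an interior point of a box is in $\lim H$ exactly when its plaque is a limit of distinct plaques of that box lying in $H$. It follows that $\lim H$ is a union of leaves.

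We call $H$ \emph{proper} if the leaf containing $H$ is not in $\lim H$. This leaf may still accumulate on itself through other ends.

\section{Wedges and Labels}\label{WedgeSection}

Points $p\in E$ and $p'\in E'$ are \emph{similar} if a homeomorphism between open neighborhoods of them takes $p$ to $p'$. A \emph{Cantor point} is a point with a neighborhood homeomorphic to the middle thirds Cantor set $C$. For $m\geq1$, let $O_{m}$ be the ordinal space $\omega^{m}+1$. It is countable and compact, and its $m$th derived set consists of its last point $o_{m}$.

\begin{definition}
Embed $O_{m}$ in $[-1,0]$, preserving order, with $o_{m}=0$. The \emph{wedge} $W_{m}$ is $O_{m}\cup C\subset[-1,1]$, and its \emph{wedge point} is $w_{m}=0$. A point has \emph{label $m$} if it is similar to $w_{m}\in W_{m}$.
\end{definition}

\begin{lemma}\label{labels}
Every neighborhood of $w_{m}$ in $W_{m}$ contains isolated points, Cantor points, and points similar to $o_{k}\in O_{k}$ for each $1\leq k<m$. No point of $W_{m}$ is similar to $o_{m}\in O_{m}$. A point has at most one label, and $w_{m}$ is the only labelled point of $W_{m}$.
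\end{lemma}

\begin{proof}
For $0\le k<m$, the ordinals $\beta+\omega^{k}$ with $\beta<\omega^{m}$ are cofinal in $\omega^{m}$. The points of $C\setminus\{0\}$ are Cantor points. This gives the first assertion. Points of $C$ have no countable neighborhood, and the other points of $W_{m}$ are not in its $m$th derived set. This gives the second, and the two together show that labels are unique. Finally, $w_{m}$ is the only point of $W_m$ that is a limit of both isolated points and Cantor points.
\end{proof}

For an infinite set $S$ of positive integers, choose disjoint closed intervals $I_{m}$, $m\in S$, in the open diameter of $B$, converging to a point $p$ of that diameter outside all of them. Let $E_{S}$ consist of $p$ and an affine copy of $W_{m}$ in each $I_{m}$. The point $p$ is a limit of labelled points, so it has no label. Thus each label in $S$ occurs exactly once in $E_{S}$, and no other label occurs.

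\begin{remark}\label{periodic}
An end is \emph{periodic} if some neighborhood of it embeds in itself so that the iterated images form a neighborhood base. Every point of $E_{S}$ other than $p$ is similar to the origin in a linear set that is invariant near the origin under $x\mapsto x/3$. Homeomorphisms between linear sets extend to $R^{n}$. So every end of $S^{n}\setminus E_{S}$ other than $p$ is periodic. This fact is not used in the proofs.
\end{remark}

\section{Stability of Proper Caps}\label{StabSection}

We show that a proper cap is copied into every cap that accumulates on it. The argument adapts Dippolito's stability theorem for proper leaves \cite{Di}; compare the versions in \cite{SS,MS2}. In the first three lemmas, $G$ is a proper cap, $Y=\lim G$ and $Z=G\cup Y$. Each lemma also holds with up and down interchanged.

\begin{lemma}\label{transport}
Let $\Phi$ be an upward slide of a cap $H\subset G$ over $[0,1]$, with each track contained in a box. Suppose there is $j\geq1$ such that $\Phi(\{x\}\times[0,1))$ contains exactly $j$ points of $Z$ for every $x\in H$. Then $\Phi_{1}$ is a homeomorphism onto a cap.
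\end{lemma}

\begin{proof}
The point $x$ is the $j$th point of $Z$ strictly below $\Phi_{1}(x)$, so $\Phi_{1}$ is injective. Let $k$ be the number of plaques that meet $\partial G$. Any other plaque that meets $Z$ lies in $Z$. So in a box containing the track of $x$, fewer than $j+k$ plaques meeting $Z$ lie strictly between $x$ and $\Phi_{1}(x)$. The plaque of $\Phi_{1}(x)$ therefore leaves only finitely many possibilities for the plaque of $x$. By (P), preimages of compact sets under $\Phi_{1}$ are compact. Hence $\Phi_{1}$ is a closed embedding in a leaf.
\end{proof}

\begin{lemma}\label{successor}
There are disjoint subcaps $G_{1},\dots,G_{r}$ containing all the ends of $G$ with the following property. For $x\in G_{i}$ there is a first point $x^{+}$ of $Z$ above $x$, the vertical arc $[x,x^{+}]$ lies in a box, and these arcs are the tracks of a slide of $G_{i}$. In particular, all the points $x^{+}$ with $x\in G_{i}$ lie in one leaf.
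\end{lemma}

\begin{proof}
In a given box, the levels of the plaques that meet $Z$ form a closed set $T\subset[0,1]$. A plaque that meets $G$ misses $Y$. It is thus not a limit of plaques in $Y$, nor of other plaques meeting $G$. So its level is isolated in $T$, and it is either the largest level in $T$ or is followed by a next one.

Call a plaque meeting $G$ exceptional if its level is the largest in $T$, or if it or the next plaque meeting $Z$ meets $\partial G$. There are finitely many exceptional plaques. Choose the $G_{i}$ to miss them. If $x\in G_{i}$ is interior to a box, the next plaque meeting $Z$ lies in $Z$. It therefore contains $(x')^{+}$ for all $x'\in G_i$ near $x$. Now apply (S4).
\end{proof}

\begin{lemma}\label{stability}
There is an injective upward slide $\Phi\colon G\times[0,\delta]\to M$ of $G$, each stage of which is a homeomorphism onto a cap.
\end{lemma}

\begin{proof}
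Let $A$ be the core left by the subcaps of Lemma \ref{successor}. By (S2), slide $A$ upward over $[0,\delta]$. The levels meeting $G$ are isolated among those meeting $Z$, and $A$ is compact. So for small $\delta$, each track lies in a box and meets $Z$ only in its initial point.

Choose $z_{i}\in\partial G_{i}$. Its track is an initial segment of $[z_{i},z_{i}^{+})$. Restrict and reparametrize the slide of $G_{i}$ so that it gives $z_{i}$ the same track. By (S1), the two slides agree on $\partial G_{i}\times[0,\delta]$.

Together these slides give a slide of $G$ whose tracks lie in boxes and meet $Z$ only in their initial points. Such tracks are disjoint, so the slide is injective. Lemma \ref{transport}, with $j=1$, applies to each stage with $t>0$.
\end{proof}

\begin{theorem}\label{copy}
Let $G$ be any cap, and let $H$ be a proper cap contained in $\lim G$. Then $G$ contains infinitely many disjoint caps homeomorphic to $H$. In particular, each end of $H$ is similar to infinitely many ends of $G$.
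\end{theorem}

\begin{proof}
Fix $x\in H$. The vertical line through $x$ meets $G$ in points converging to $x$, say from above. Let $\Phi$ be the slide of $H$ given by Lemma \ref{stability}. Infinitely many of the disjoint caps $\Phi_{t}(H)$ meet $G$. By (S3), only finitely many have boundary meeting $\partial G$. Each of the others contains $\partial G$ or misses it, and at most one contains it. Those that meet $G$ and miss $\partial G$ lie in $G$.
\end{proof}

\section{Properness at Labelled Ends}\label{ProperSection}

Theorem \ref{copy} lets one proper cap force others in its leaf to be proper. To start this process we treat isolated ends. The first lemma is a variant of Novikov's vanishing cycle argument \cite{No}; see \cite{Su,Sc} for other versions in higher dimensions.

\begin{lemma}\label{novikov}
Let $D$ be an $n$-cell in a leaf $L$, and let $\Phi$ be a slide of $\Sigma=\partial D$ over $[0,1]$ with $\Phi_{1}(\Sigma)\subset L$. Then $\Phi_{1}$ is null-homotopic in $L$.
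\end{lemma}

\begin{proof}
Let $J$ be the set of $s\in[0,1]$ such that the restriction of $\Phi$ to $\Sigma\times[0,s]$ extends to a slide $\Psi$ of $D$. The stages of $\Psi$ need not be injective. By (S1) the extensions are unique, and by (S1) and (S2) the interval $J$ is open in $[0,1]$. If $1\in J$, we are done. So assume $J=[0,a)$.

Each $\Psi_{t}$ is locally injective, hence finite-to-one, and is a local homeomorphism on $\Int D$. Since $D$ is compact, we have:
\begin{itemize}
\item[$(*)$] Over any component of the complement of $\Phi_{t}(\Sigma)$ in its leaf that meets $\Psi_{t}(D)$, the map $\Psi_{t}$ is a surjective covering.
\end{itemize}

\emph{Step 1: some track is unbounded.} Parametrize each vertical line by a covering map from $R$. A track of $\Psi$ then lifts to a monotone function on $[0,a)$.

Suppose the lift for $z\in D$ is bounded. In a chart about its limit, the track has the form $(c,g(t))$ for $t_{0}\leq t<a$, and $g$ extends continuously to $a$. On a connected neighborhood $U$ of $z$, write $\Psi_{t_{0}}(z')=(f(z'),g(t_{0}))$. By (S1), $\Psi(z',t)=(f(z'),g(t))$ on $U\times[t_{0},a)$, and this formula extends $\Psi$ to $U\times\{a\}$. If all lifts were bounded, we would have $a\in J$. So some track has an unbounded lift.

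\emph{Step 2: some point of $M$ lies in infinitely many stages.} An unbounded track crosses one of the finitely many boxes infinitely often. So it meets a fixed plaque $P$ at distinct times $t_{1},t_{2},\ldots$. By (S3), we may assume that $P$ misses every $\Phi_{t_{k}}(\Sigma)$. Then $P\subset\Psi_{t_{k}}(D)$ by $(*)$. Fix $y\in P$ and write $y=\Psi(z_{k},t_{k})$.

\emph{Step 3: some point of $L$ lies in infinitely many stages.} Let $\ell\colon R\to M$ parametrize the vertical line through $y$ in the direction of the slide, with $\ell(0)=y$. Over $[0,t_{k}]$, the track of $z_{k}$ follows $\ell$ along an interval $[-u_{k},0]$, where $\ell(-u_{k})=z_{k}\in D$. The number $u_{k}$ determines $z_{k}$ and $t_{k}$, so the $u_{k}$ are distinct. The set $\ell^{-1}(D)$ is locally finite by (P), so $u_{k}\to\infty$.

Thus for large $k$ the lifted track of $z_{k}$ reaches $-u_{1}$ at some time $s_{k}$, and $\Psi(z_{k},s_{k})=z_{1}\in L$. The pair $(z_{k},s_{k})$ determines $u_{k}$, so these pairs are distinct. Since the stages are finite-to-one, the $s_{k}$ take infinitely many values.

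To finish, choose a compact connected $K\subset L$ containing $z_{1}$ and $\Phi_{1}(\Sigma)$. By (S3), $\Phi_{s}(\Sigma)$ misses $K$ for some $s=s_{k}$. By $(*)$, $\Psi_{s}\colon D\to L$ is a surjective covering over $K$. The sphere $\Sigma$ is simply connected, so $\Phi_{1}$ lifts to the cell $D$ and is null-homotopic.
\end{proof}

\begin{lemma}\label{isolated}
If a leaf $L$ contains a cap with at least three ends, then every one-ended cap in $L$ is proper.
\end{lemma}

\begin{proof}
Let $B\setminus E$ be a cap in $L$ with at least three ends. Choose balls $B_{1},B_{2},B_{3}$ defining subcaps, such that $B_{1}$ and $B_{2}$ are disjoint and lie in $\Int B_{3}$, $E\cap B_{3}\subset B_{1}\cup B_{2}$, and $E\not\subset B_{3}$. Put $A=B_{3}\setminus\Int(B_{1}\cup B_{2})$. Each sphere $\partial B_{i}$ separates $L$ into two parts with noncompact closures. So it is nonzero in $H_{n-1}(L;\mathbb{Z}/2)$.

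Enlarge $A$ by thin outer collars to $A'$, and slide $A'$ over $[-\delta,\delta]$ by (S2). For small $\delta$ this slide $\Phi$ is injective, since it is locally injective and is injective on the compact set $A'\times\{0\}$.

Suppose $G\subset L$ is a one-ended cap with $L\subset\lim G$. Then infinitely many of the sets $\Phi_{t}(A')$ meet $G$, and by (S3) only finitely many meet $\partial G$. So $\Phi_{t}(A')\subset G\setminus\partial G$ for some $t\neq0$.

Regard $G$ as a punctured ball in $S^{n}$. By the generalized Schoenflies theorem \cite{Br}, the bicollared spheres $\Phi_{t}(\partial B_{i})$ bound three disjoint $n$-cells on the sides away from $\Phi_{t}(A)$. At most one of these contains the puncture, and at most one meets the exterior of the ball. So one of them lies in $G$. Apply Lemma \ref{novikov} to this cell and the slide of its boundary from time $t$ back to time $0$. Then some $\partial B_{i}$ is null-homotopic in $L$, a contradiction.
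\end{proof}

\begin{theorem}\label{twolabels}
Suppose a leaf $L$ contains a cap with an end $e$ of label $m$, and a cap with an end of label $m'>m$. Then $e$ is an end of a proper cap.
\end{theorem}

\begin{proof}
By Lemma \ref{labels}, $L$ contains subcaps $H_{1},\dots,H_{4}$ such that:
\begin{enumerate}
\item $H_{1}$ has one end;
\item the ends of $H_{2}$ form a Cantor set;
\item $H_{3}$ has countably many ends, one of them similar to $o_{m}\in O_{m}$;
\item the ends of $H_{4}$ include $e$ and form a space homeomorphic to an open subset of $W_{m}$.
\end{enumerate}
For $i=1,2,3$, the cap $H_{i}$ has an end that is similar to no end of $H_{i+1}$. So if $H_{i}$ is proper, Theorem \ref{copy} gives $L\not\subset\lim H_{i+1}$; that is, $H_{i+1}$ is proper. The cap $H_{1}$ is proper by Lemma \ref{isolated}, and hence so is $H_{4}$.
\end{proof}

\section{Ends of a Proper Cap}\label{EndSection}

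Let $G$ be a proper cap in a leaf $L$, with $Y=\lim G$ and $Z=G\cup Y$. We show that almost every end of $G$ is repeated, in $Y$ or in $G$ itself. The use of a return map to produce repetitions follows \cite{Gh,SS}.

A \emph{gap} is a component of $Q\setminus Y$, where $Q$ is a box. It has the form $D^{n}\times I$ for an interval $I$. A gap is \emph{good} if it misses $\partial G$ and $I$ contains neither $0$ nor $1$. The top and bottom faces of a good gap are plaques in $Y$. All other gaps are \emph{bad}. By (P), there are only finitely many bad gaps.

\begin{lemma}\label{spiral}
All but finitely many ends of $G$ belong to a subcap that meets no bad gap.
\end{lemma}

\begin{proof}
The plaques of a gap that meet $G$ can accumulate only on a top or bottom face lying in $Y$. So, apart from finitely many, the plaques that meet $G$ and lie in bad gaps form finitely many monotone sequences. Each sequence consists of consecutive plaques lying in $G\setminus\partial G$ and converges to a plaque in $Y$. It suffices to show that such a sequence accumulates at only finitely many ends of $G$.

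Assume the sequence moves upward, the other case being symmetric. Its plaques are connected and leave every compact subset of $G$, so we need only consider their centers $x_{1},x_{2},\ldots$. Let $y$ be the limit of the $x_{k}$ in $M$, and let $\Lambda\subset Y$ be its leaf.

\emph{Step 1: a covering of $\Lambda$.} Consider the following condition on $b\in\Lambda$: a short vertical arc $[c,b)$ below $b$ misses $Y$ and meets $G$ in points accumulating at $b$. Every plaque close to that of $b$ misses $\partial G$, and so lies in $G$, lies in $Y$, or misses $Z$. Hence the validity of the condition is locally constant on $\Lambda$. It holds at $y$, so it holds everywhere.

Let $X$ be the set of $x\in G$ from which an upward arc $[x,\pi(x)]$ reaches a point $\pi(x)\in\Lambda$, with $[x,\pi(x))$ missing $Y\cup\partial G$. The points of $G$ on this arc form a sequence $x,\sigma x,\sigma^{2}x,\ldots$ increasing to $\pi(x)$. This defines an injective map $\sigma\colon X\to X$, and any two points in a fiber of $\pi$ differ by a power of $\sigma$. Note that $x_{k}\in X$ and $\sigma x_{k}=x_{k+1}$.

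Slide a small disc $U\subset\Lambda$ about $\pi(x)$ down to $x$, missing $\partial G$. Each later stage misses $Y$, and lies in $G$ or misses $G$. So $X$ is open in $L$, and $\pi$ is a local homeomorphism with a section $s$ over $U$ through $x$. The maps $\sigma^{k}s$ are sections that converge uniformly in $M$ to the inclusion of $U$.

It follows that
\[
\widehat\Lambda=(X\times\mathbb{Z})\,/\,\big((\sigma x,k)\sim(x,k+1)\big)
\]
is a principal $\mathbb{Z}$-bundle over $\Lambda$. It contains $X=X\times\{0\}$ as an open subset, and $\sigma$ extends to the generator of the action. If $K\subset\widehat\Lambda$ is compact, then $\sigma^{k}K\subset X$ for all large $k$. These sets approach $Y$ uniformly, so they leave every compact subset of $G$.

\emph{Step 2: the covering has no section.} Suppose $s$ is a section. Let $K\subset\Lambda$ consist of $y$ and those plaques in $\Lambda$ that are faces of bad gaps. This set is compact. Replacing $s$ by some $\sigma^{k}s$, we may assume $s(K)\subset X$.

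Let $b\in\Lambda\setminus K$, and let $P$ be its plaque in a box having $b$ in its interior. By Step 1, $P$ is the top face of a gap, and this gap is good. The part of $X$ over $P$ is exactly the union of the plaques of this gap that lie in $G$. Each of them is a sheet of $\widehat\Lambda$ over $P$. So $s(P)$ is one of these plaques or is disjoint from $X$.

Thus the nonempty open set $s^{-1}(X)$ has open complement, and $s(\Lambda)\subset X$. The set $s(\Lambda)$ is open in $L$. It is the union of the compact set $s(K)$ and a family of plaques, so by (P) it is also closed in $L$. Hence $s(\Lambda)=L$. This is impossible, since $X$ misses $\partial G$.

\emph{Step 3: conclusion.} By Step 2 the monodromy is nontrivial. So for some $d>0$ there is a path $\gamma$ in $\widehat\Lambda$ from $x_{1}$ to $x_{1+d}$. For large $k$, the path $\sigma^{k}\gamma$ joins $x_{k+1}$ to $x_{k+1+d}$ in $G$, and these paths leave every compact subset of $G$. Therefore each of the $d$ subsequences $(x_{i+kd})_{k}$ converges to a single end.
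\end{proof}

\begin{theorem}\label{dichotomy}
There is a finite family $\mathcal{L}$ of leaves in $Y$ such that all but finitely many ends of $G$ belong to a subcap $H$ with one of these properties:
\begin{itemize}
\item[(a)] a leaf in $\mathcal{L}$ contains a cap homeomorphic to $H$; or
\item[(b)] $G$ contains infinitely many disjoint caps homeomorphic to $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{successor} and its downward version give finitely many leaves, containing the next points of $Z$ above and below the points of $G$ outside a compact set. Let $\mathcal{L}$ consist of those that lie in $Y$. By Lemma \ref{spiral}, it suffices to treat a subcap $H$ that meets no bad gap.

Each $x\in H$ lies in a good gap. Let $\alpha_{x}$ be the closed vertical arc through $x$ across this gap. It runs from the first point of $Y$ below $x$ to the first point of $Y$ above $x$, so it does not depend on the box. By (S4), these arcs are the tracks of an upward slide $\Phi$ of $H$ over $[-1,1]$.

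For $|t|<1$, the set $\Phi_{t}(H)$ misses $Y\cup\partial G$, so it lies in $G$ or misses $Z$. The times $t$ with $\Phi_{t}(H)\subset Z$ do not accumulate in $(-1,1)$. Starting from $t_{0}=0$, number them consecutively in both directions, and put $h_{j}=\Phi_{t_{j}}$. Then $h_{j}(x)$ is obtained by moving $j$ steps along $Z\cap\alpha_{x}$. By Lemma \ref{transport}, each $h_{j}(H)$ is a cap homeomorphic to $H$.

Suppose the numbering stops in the upward direction, so that $t_{j}=1$ for some $j\geq1$. The cap $h_{j-1}(H)\subset G$ is closed and noncompact, so it meets one of the subcaps $G_{i}$ of Lemma \ref{successor}. If $h_{j-1}(x)\in G_{i}$, then $h_{j}(x)=h_{j-1}(x)^{+}$. Hence $h_{j}(H)$ lies in a leaf of $\mathcal{L}$, and (a) holds. The downward direction is symmetric.

Otherwise $h_{j}$ is defined for all $j\in\mathbb{Z}$, and $h_{j}(H)\subset G\setminus\partial G$. Choose a compact connected $K\subset G$ containing $\partial G\cup\partial H$. By (S3), there is $q>0$ such that $h_{j}(\partial H)$ misses $K$ whenever $|j|\geq q$. For such $j$ the cap $h_{j}(H)$ does not contain $K$, so it misses $K$. In particular it misses $\partial H$, so it lies in $H$ or is disjoint from $H$.

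If $h_{j}(H)\subset H$ and $x\in\partial H$, then $x=h_{-j}(h_{j}(x))$ lies in $h_{-j}(H)\cap K$, which is empty. So $h_{j}(H)\cap H=\emptyset$ for $|j|\geq q$. Finally, $h_{i}(x)=h_{j}(x')$ implies $\alpha_{x}=\alpha_{x'}$ and $x=h_{j-i}(x')$. The caps $h_{kq}(H)$, $k\in\mathbb{Z}$, are therefore disjoint, and (b) holds.
\end{proof}

\section{Main Result}\label{ResultSection}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose a leaf has a closed subset $G\cong B\setminus E$. If the ambient manifold has boundary, we assume as usual that each boundary component is a leaf or is transverse to the foliation, and we pass to the double. Since $G$ is simply connected, it then lifts homeomorphically to a closed subset of a leaf in the transverse orientation cover. So we are in the setting of Section \ref{DefSection}, and $G$ is a cap.

Let $S$ be the infinite set of labels that occur a finite, nonzero number of times in $E$. We claim that \emph{no leaf in $\lim G$ contains caps having ends with two different labels from $S$}. Indeed, suppose these labels are $m<m'$. By Theorem \ref{twolabels}, the leaf contains a proper cap with an end of label $m$. By Theorem \ref{copy}, $G$ has infinitely many ends of label $m$. This contradicts $m\in S$.

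The leaf containing $G$ has such caps, so it is not in $\lim G$. Thus $G$ is proper, and Theorem \ref{dichotomy} applies.

For each $m\in S$, choose an end $e_{m}$ of $G$ with label $m$. These ends are distinct by Lemma \ref{labels}. So all but finitely many of them belong to subcaps satisfying (a) or (b). Alternative (b) would give infinitely many ends of label $m$, and is excluded. Hence, for infinitely many $m\in S$, a leaf of the finite family $\mathcal{L}$ contains a cap with an end of label $m$. Some leaf of $\mathcal{L}$ then serves for two different values of $m$. This contradicts the claim.
\end{proof}

Corollary \ref{maincor} now answers Question \ref{Q} affirmatively in both dimensions.

\section{Application to Arbitrary Manifolds}\label{AppSection}

\begin{proof}[Proof of Theorem \ref{app}]
The set $B\setminus E_{S}$ is closed in $N\setminus E_{S}$, so $N\setminus E_{S}$ is a nonleaf by Theorem \ref{main}. The spaces $B$, $\partial B$ and $B\setminus E_{S}$ are simply connected. By the Seifert--van Kampen theorem, inclusion induces an isomorphism $\pi_{1}(N\setminus E_{S})\cong\pi_{1}(N)$.

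The space of ends of $N\setminus E_{S}$ contains $E_{S}$ as an open and closed subset. A compact metrizable space has only countably many open and closed subsets, and the sets $E_{S}$ are pairwise nonhomeomorphic. So each homeomorphism type of manifold arises from only countably many of the continuum many sets $S$.
\end{proof}

\begin{remark}
No homotopy invariant detects the examples of Corollary \ref{maincor}. By Alexander duality and the Hurewicz and Whitehead theorems, each is homotopy equivalent to a countably infinite wedge of $(n-1)$-spheres. So is the complement of a tame Cantor set in $S^{n}$. That complement is the universal cover of the connected sum of two copies of $S^{1}\times S^{n-1}$. It is a leaf of the suspension of any action of the free group of rank two on the circle that has a point with trivial stabilizer; compare \cite{MS2}.
\end{remark}

\section{Related Questions}

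Our nonleaves have uncountably many ends, and the proof uses both isolated ends and Cantor points. It does not settle the following.

\begin{question}
Is there a contractible open $3$-manifold that is a nonleaf?
\end{question}

\begin{question}
For which linear sets $E$ is $S^{3}\setminus E$ a leaf? What happens when $E$ is homeomorphic to $\omega^{\omega}+1$?
\end{question}

\begin{question}
Can local genus take the place of our labels? In particular, are the simply connected complements of the rigid Cantor sets of \cite{GRZ} nonleaves?
\end{question}

\begin{thebibliography}{INTT}

\bibitem[AH]{AH} O. Attie and S. Hurder, \emph{Manifolds which cannot be leaves of foliations}, Topology \textbf{35} (1996), 335--353.

\bibitem[Br]{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem[CC]{CC} J. Cantwell and L. Conlon, \emph{Every surface is a leaf}, Topology \textbf{26} (1987), 265--285.

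\bibitem[Di]{Di} P. R. Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. (2) \textbf{107} (1978), 403--453.

\bibitem[GR]{GR} D. J. Garity and D. Repov\v{s}, \emph{Inequivalent Cantor sets in $R^{3}$ whose complements have the same fundamental group}, arXiv:1307.8111.

\bibitem[GRZ]{GRZ} D. J. Garity, D. Repov\v{s} and M. \v{Z}eljko, \emph{Rigid Cantor sets in $R^{3}$ with simply connected complement}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2447--2456.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Une vari\'et\'e qui n'est pas une feuille}, Topology \textbf{24} (1985), 67--73.

\bibitem[HH]{HH} G. Hector and U. Hirsch, \emph{Introduction to the Geometry of Foliations, Part B}, Vieweg, Braunschweig, 1983.

\bibitem[INTT]{INTT} T. Inaba, T. Nishimori, M. Takamura and N. Tsuchiya, \emph{Open manifolds which are non-realizable as leaves}, Kodai Math. J. \textbf{8} (1985), 112--119.

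\bibitem[MS1]{MS1} C. Meni\~no Cot\'on and P. A. Schweitzer, \emph{Exotic open $4$-manifolds which are nonleaves}, Geom. Topol. \textbf{22} (2018), 2791--2816.

\bibitem[MS2]{MS2} C. Meni\~no Cot\'on and P. A. Schweitzer, \emph{Exotic non-leaves with infinitely many ends}, arXiv:1808.08864.

\bibitem[No]{No} S. P. Novikov, \emph{Topology of foliations}, Trans. Moscow Math. Soc. \textbf{14} (1965), 268--304.

\bibitem[Sc]{Sc} P. A. Schweitzer, \emph{Riemannian manifolds not quasi-isometric to leaves in codimension one foliations}, Ann. Inst. Fourier \textbf{61} (2011), 1599--1631.

\bibitem[Si]{Si} L. C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47} (1972), 123--163.

\bibitem[So]{So} J. D. Sondow, \emph{When is a manifold a leaf of some foliation?}, Bull. Amer. Math. Soc. \textbf{81} (1975), 622--624.

\bibitem[SS]{SS} F. S. Souza and P. A. Schweitzer, \emph{Manifolds that are not leaves of codimension one foliations}, arXiv:1111.2766.

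\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\end{thebibliography}

\end{document}
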